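\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\SL}{SL}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbf A}
\newcommand{\wt}{\widetilde}

\title[Local triviality by Hensel's lemma]{Local triviality for $G$-torsors\\ by Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

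\begin{abstract}
We give a short proof of the theorem of Gille, Parimala and Suresh on the
Zariski local triviality of torsors over a relative curve with henselian base.
It consists in applying Hensel's lemma to an explicit finite system of
polynomial equations, and it uses no moduli stack, patching or
compactification. The regularity assumptions on the curve are not needed, and a
variant of the argument covers all reductive group schemes.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a henselian noetherian local ring with maximal ideal $\fm$ and
residue field $\kappa$. By a \emph{relative curve} over $R$ we mean a proper flat
$R$--scheme whose nonempty fibers have pure dimension $1$. The aim of this note
is to give an elementary proof of the following statement.

\begin{theorem}\label{thm_main}
Let $C$ be a relative curve over $R$ and let $G$ be a semisimple $C$--group
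scheme whose fundamental group $\ker(G^{sc}\to G)$ is \'etale over $C$. If two
$G$--torsors $E$, $E'$ over $C$ become isomorphic over $C_\kappa$, then they are
isomorphic locally for the Zariski topology of $C$.
\end{theorem}

This is due to Gille, Parimala and Suresh \cite[Th.~1.1]{GPS}. They assume in
addition either that the smooth locus of $C_\kappa$ is dense, or that $R$ is a
DVR and $C$ is integral and regular. Earlier results, which allow an extension
of the residue field, are those of Drinfeld--Simpson \cite{DS}, Heinloth
\cite{He} and Belkale--Fakhruddin \cite{BF}. For smooth curves, Bruneaux and
Scavia \cite{BS} have recently developed another approach, which goes back to a
suggestion of Starr. They compactify the torsor and use comb smoothing to find a
smooth point on a scheme of sections. This settles the case of a large field
$\kappa$; for semisimple groups and arbitrary $\kappa$ they rely on \cite{GPS}.

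We take two ideas from \cite{GPS}. The first is to remove from $C$ an ample
divisor $D$ along which $G$ splits. The second, which comes from Heinloth
\cite[\S 2]{He} and Pappas--Rapoport \cite{PR}, is to use a product $\varphi(y)$
of unipotent elements with poles along $D$, whose derivatives in the parameters
$y=(y_1,\dots,y_n)$ generate $H^1(C,\Lie(G))$. In \cite{GPS}, patching turns
$\varphi$ into a family of torsors. One then proves that the stack $\Bun_G$ is
algebraic, computes its tangent stack, and establishes a Jacobian criterion for
stacks in order to see that the family is versal.

Our point is that no torsor needs to be constructed. Say that $E'$ is trivial,
and fix a section $e$ of $E$ over the henselization of $C$ along $D$. We solve
directly the equation
\begin{equation}\label{eq_main}
 s=e\,\varphi(y)\,g ,
\end{equation}
where the unknowns are $y\in R^n$, a section $s$ of $E$ over $C\setminus D$, and
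a point $g$ of $G$ over the henselization. The equation bounds the poles of $s$,
so it amounts to finitely many polynomial equations in finitely many unknowns
from $R$. A first order computation shows that this system is smooth at its
given solution modulo $\fm$, and Hensel's lemma concludes.

The preparatory steps become simpler too. Three matrices in $\mathfrak{sl}_2$
replace Demazure's filtration and the results on long root elements used in
\cite[\S 3]{GPS}. The points of $D$ need not be smooth or separable, so that they
can be found by a degree count and no distinction of cases arises.

If we let $D$ move with $y$, the same argument works for every reductive group
scheme (Theorem \ref{thm_red}). This removes the hypotheses on the fundamental
group and on the radical made in \cite[Th.~7.1]{GPS}. For smooth curves with
geometrically connected fibers and groups with isotrivial radical, that statement
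follows from \cite[Th.~1.1 and 1.2]{BS} when the kernel of
$G^{sc}\times_C\mathrm{rad}(G)\to G$ is \'etale or $\kappa$ is large. Those two
theorems, like \cite[Th.~7.2]{GPS}, also allow torsors which are only locally
isomorphic over $C_\kappa$; we do not discuss that refinement.

The paper is organized as follows. Section \ref{section_divisor} provides $D$ and
section \ref{section_generation} provides $\varphi$. Equation \eqref{eq_main} is
studied in section \ref{section_poles}, and Theorem \ref{thm_main} is deduced in
section \ref{section_result}. Section \ref{section_reductive}, on reductive
groups, is not needed for the main result.

\medskip

\noindent{\bf Conventions and Notations.}
(a) For an $R$--module $M$ and an $R$--algebra $\Lambda$ we put
$M_\Lambda=M\otimes_R\Lambda$. Given a vector bundle $\cF$ on $C$ and a morphism
$\Spec(M)\to C$, we write $\cF(M)$ for the module of sections of the pull-back.
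We put $\fg=\Lie(G)$. If $u$ is a homomorphism from $\GG_a$ or $\GG_m$ to a group
scheme, $\dot u$ denotes the image under $\Lie(u)$ of the standard generator.
Torsors are right torsors; they are affine and smooth over $C$. If $\gamma$, $s$
are two points of a torsor, $\gamma^{-1}s$ is the element $g$ such that
$s=\gamma g$.

\smallskip

(b) \emph{Hensel's lemma.} If $Y$ is a smooth scheme over a henselian local ring
$O$ and $I$ is a proper ideal, then $Y(O)\to Y(O/I)$ is onto. For $I$ maximal
this is \cite[18.5.17]{EGA4}. The general case follows by writing $Y$ locally as
an \'etale scheme over an affine space and lifting the coordinates first.

\smallskip

(c) \emph{The infinitesimal criterion.} A \emph{test ring} is an artinian local
$R$--algebra $(\Lambda,\fm_\Lambda)$ with residue field $\kappa$. A \emph{small
extension} is a quotient map $\Lambda\to\Lambda/\epsilon$, where
$0\ne\epsilon\in\fm_\Lambda$ and $\epsilon\,\fm_\Lambda=0$. For an $R$--scheme
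$Z$ and $p\in Z(\kappa)$, let $Z(\Lambda)_p$ be the set of $\Lambda$--points
reducing to $p$. If $Z$ is of finite type and
$Z(\Lambda)_p\to Z(\Lambda/\epsilon)_p$ is onto for all small extensions, then
$Z$ is smooth over $R$ at $p$ \cite[17.14.2]{EGA4}, \cite[Tag 02HX]{St}. By (b),
$p$ then lifts to $Z(R)$.

\section{Split points and divisors}\label{section_divisor}

From now on $C$ is a relative curve over $R$ and $G$ is a reductive $C$--group
scheme.

\subsection{Split points}
We call a closed point $x$ of $C_\kappa$ a \emph{split point} if $G$ splits over
the henselization $\cO^h_{C,x}$. In \cite[Lemma 6.2]{GPS} such points are
obtained from a theorem of Poonen \cite{P}. The case we need has a direct proof.

\begin{lemma}\label{lem_split}
Every irreducible component of $C_\kappa$ contains infinitely many split points.
\end{lemma}

\begin{proof}
It suffices to find one split point in any nonempty affine open subscheme
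$X=\Spec(\Gamma)$ of the reduced component. Let $G_0$ be the Chevalley group
having the type of $G$ along $X$. The $C$--scheme $Y=\Isom(G_0,G)$ is smooth
\cite[XXIV.1.8--1.9]{SGA3}. By Hensel's lemma, we only need a closed point
$x\in X$ whose fiber $Y_x$ has a $\kappa(x)$--point.

The generic fiber of $Y_X$ is smooth and nonempty, so it has a point over a
finite separable extension of $\kappa(X)$. After shrinking $X$, we get a monic
polynomial $f\in\Gamma[T]$ of degree $d\ge1$ and an $X$--morphism
$\Spec(\Gamma[T]/f)\to Y_X$. By Noether normalization, the domain $\Gamma$ is
finite over a polynomial subring $\kappa[z]$, hence free of some rank $r\geq 1$.
For $N$ large, the matrix of multiplication by $f(z^N)$ on $\Gamma$ is the sum of
$z^{Nd}\,\mathrm{Id}$ and of a matrix with entries of degree $<Nd$. Its
determinant has degree $Ndr>0$, so $f(z^N)$ is not a unit and vanishes at some
closed point $x$. Then $T\mapsto z^N$ defines a $\Gamma$--homomorphism
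$\Gamma[T]/f\to\kappa(x)$, whence the required point of $Y_x$.
\end{proof}

\subsection{The divisor}\label{subsec_divisor}
Let $S$ be a finite set of closed points of $C_\kappa$ which meets every
irreducible component. For each $x\in S$, let $t_x$ be an element of the maximal
ideal of $\cO_{C,x}$ whose image in $\cO_{C_\kappa,x}$ is not a zero divisor.

\begin{lemma}\label{lem_divisor}
The scheme $D=\bigsqcup_{x\in S}\Spec(\cO_{C,x}/t_x)$ is finite and flat over
$R$. It is an ample effective Cartier divisor on $C$, and $D_\kappa$ has
support $S$.
\end{lemma}

\begin{proof}
Since $C$ is flat over $R$, the element $t_x$ is not a zero divisor and
$\cO_{C,x}/t_x$ is $R$--flat \cite[Tag 00MF]{St}. The zero scheme of $t_x$ in a
neighborhood of $x$ is quasi-finite over $R$ at $x$. As $R$ is henselian, its
local ring $\cO_{C,x}/t_x$ is finite over $R$ \cite[18.5.11]{EGA4}. The
monomorphisms $\Spec(\cO_{C,x}/t_x)\to C$ are therefore finite, hence closed
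immersions. Their images have no closed point in common, so they are disjoint.
The ideal of $D$ is invertible at all closed points of $C$, hence everywhere.
Finally $\cO(D)$ has positive degree on each irreducible component of
$C_\kappa$, so it is ample on $C_\kappa$ \cite[Tag 0B5Y]{St} and then on $C$
\cite[4.7.1]{EGA3}.
\end{proof}

In particular $C\setminus D$ is affine. We put
\[
 C\setminus D=\Spec(A),\qquad B=\prod_{x\in S}\cO^h_{C,x},\qquad
 t=(t_x)\in B,\qquad K=B[1/t].
\]
The rings $A$, $B$, $K$ are flat over $R$, and there are natural maps
$A\to K\supset B$. For $j\ge1$ the ring $\cO_{C,x}/t_x^j$ is finite over $R$, so
it is already henselian. Thus $\Spec(B/t^j)$ is the divisor $jD$.

\begin{lemma}\label{lem_serre}
{\rm (1)} Let $\cF$ be a vector bundle on $C$. For all large $k$ there is an
exact sequence
\[
 0\to H^0\bigl(C,\cF(kD)\bigr)\to\cF(A)\to\cF(K)/t^{-k}\cF(B)\to0 .
\]

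\noindent{\rm (2)} The $R$--modules $A$ and $K/t^{-k}B$ $(k\geq0)$ are free. For
all large $k$, the module $L_k=H^0(C,\cO(kD))$ is free of finite rank and the
sequence $0\to L_k\to A\to K/t^{-k}B\to0$ is split exact.
\end{lemma}

\begin{proof}
(1) By Serre's vanishing theorem, $H^1(C,\cF(kD))=0$ for $k$ large. For $l>k$,
the sheaf $\cF(lD)/\cF(kD)$ lives on $\Spec(B/t^{l-k})$, and we get an exact
sequence
\[
 0\to H^0\bigl(C,\cF(kD)\bigr)\to H^0\bigl(C,\cF(lD)\bigr)\to
 t^{-l}\cF(B)/t^{-k}\cF(B)\to0 .
\]
It remains to take the direct limit over $l$.

\smallskip

\noindent(2) The submodules $t^{-l}B/t^{-k}B$ exhaust $K/t^{-k}B$, and their
successive quotients are isomorphic to the free module $B/t$. Hence $K/t^{-k}B$
is free, and the sequence of (1) for $\cF=\cO_C$ splits. So $L_k$ is a finitely
generated direct summand of the flat module $A$. It follows that $L_k$ is free,
and then so is $A$.
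\end{proof}

\section{Infinitesimal generation}\label{section_generation}

\begin{lemma}\label{lem_sl2}
Let $H$ be a split semisimple group scheme over a local ring, with \'etale
fundamental group. Then $\Lie(H)$ is spanned by the vectors $\dot u$, where $u$
runs over the homomorphisms $\GG_a\to H$.
\end{lemma}

\begin{proof}
As in the proof of \cite[Lemma 3.3]{GPS}, we use a basis of $\mathfrak{sl}_2$
consisting of matrices of square zero:
\[
 \begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 \begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
 \begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
Each such matrix $N$ is the derivative of the homomorphism $y\mapsto1+yN$. This
settles the case $H=\SL_2$. In general $H^{sc}\to H$ is \'etale, so we may assume
that $H$ is simply connected. The coroots then generate the cocharacter lattice
of a split maximal torus, so $\Lie(H)$ is spanned by the root spaces and the
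derivatives of the coroots. It is therefore spanned by the images of
$\mathfrak{sl}_2$ under the homomorphisms $\SL_2\to H$ attached to the roots
\cite[XX.5.8]{SGA3}.
\end{proof}

We return to the setting of \S\ref{subsec_divisor}. Let $\Omega$ be an open
neighborhood of the zero section in $\Aff^n_K$. We say that a $K$--morphism
$\varphi:\Omega\to G_K$ is \emph{generating} if $\varphi(0)=1$ and if its partial
derivatives $w_1,\dots,w_n\in\fg(K)$ at $0$ satisfy
\begin{equation}\label{eq_generating}
 \fg(K)=\fg(A)+\fg(B)+Rw_1+\dots+Rw_n .
\end{equation}
Here $\fg(A)$ stands for its image in $\fg(K)$.

\begin{proposition}\label{prop_phi}
Assume that $G$ is semisimple with \'etale fundamental group and that $S$
consists of split points. Then there is a generating morphism
$\varphi:\Aff^n_K\to G_K$ for some $n$.
\end{proposition}

\begin{proof}
Lemma \ref{lem_serre}.(1) gives $\fg(K)=\fg(A)+t^{-k}\fg(B)$ for some $k$. As
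$B/t^k$ is finite over $R$, the $R$--module $\fg(K)/(\fg(A)+\fg(B))$ is finitely
generated. We apply Lemma \ref{lem_sl2} over each factor of $B$. Since $a\dot u$
is the derivative of $y\mapsto u(ay)$, every element of $\fg(K)$ is a finite sum
of derivatives of homomorphisms $\GG_{a,K}\to G_K$. So there are such
homomorphisms $u_1,\dots,u_n$ for which the $w_i=\dot u_i$ satisfy
\eqref{eq_generating}. We take $\varphi(y)=u_1(y_1)\cdots u_n(y_n)$.
\end{proof}

\section{Trivializations with prescribed poles}\label{section_poles}

We keep the setting of \S\ref{subsec_divisor} and fix a $G$--torsor $E$ over $C$.
Since $K/B$ is a free $R$--module, we have $B_\Lambda\subset K_\Lambda$ and
$G(B_\Lambda)\subset G(K_\Lambda)$ for every $R$--algebra $\Lambda$.

\subsection{A finite system of equations}
We bound the order of the poles, as is usual in the construction of loop groups.

\begin{proposition}\label{prop_finite}
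Let $P$ be an $R$--algebra and let $\gamma\in E(K_P)$. The functor on
$P$--algebras
\[
 Z_\gamma(\Lambda)=\bigl\{\,s\in E(A_\Lambda)\ \mid\
 \gamma^{-1}s\in G(B_\Lambda)\,\bigr\}
\]
is represented by a closed subscheme of a finite-dimensional affine space
over~$P$.
\end{proposition}

\begin{proof}
Choose closed embeddings $E_A\subset\Aff^m_A$ and $G_B\subset\Aff^q_B$. The map
$g\mapsto\gamma g$ is given by $m$ polynomials in $q$ variables over $K_P$. Take
$k$ so large that all their coefficients lie in $t^{-k}B_P$ and that Lemma
\ref{lem_serre}.(2) applies. The coordinates of any $s\in Z_\gamma(\Lambda)$ then
belong to
\[
 \ker\bigl(A_\Lambda\to(K/t^{-k}B)_\Lambda\bigr)=(L_k)_\Lambda .
\]
So $Z_\gamma$ is a subfunctor of the affine space
$\Lambda\mapsto(L_k)_\Lambda^{\,m}$.

It is cut out by two successive conditions. First, the equations of $E_A$,
evaluated at $s$, must vanish in $A_\Lambda$. Second, the $q$ coordinates of
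$\gamma^{-1}s\in G(K_\Lambda)$ must vanish in $(K/B)_\Lambda$. The $R$--modules
$A$ and $K/B$ are free. Expanding in bases, we see that each condition is the
vanishing of a family of regular functions.
\end{proof}

\subsection{Lifting solutions}
Suppose given $s_0\in E(C_\kappa)$ and $e\in E(B)$ with the same image in
$E(B_\kappa)$, and a generating morphism $\varphi:\Omega\to G_K$. For a test ring
$\Lambda$, we put
\[
 \Sigma(\Lambda)=\bigl\{\,(y,s)\in\fm_\Lambda^{\oplus n}\times E(A_\Lambda)
 \ \mid\ s\text{ lifts }s_0|_{A_\kappa}\text{ and }
 s\in e\,\varphi(y)\,G(B_\Lambda)\,\bigr\}.
\]
The $y_i$ are nilpotent, so $y\in\Omega(K_\Lambda)$ and $\varphi(y)$ is defined.
The next computation is the correction step familiar from factorization lemmas
of Cartan type; compare \cite[\S 2]{HHK}.

\begin{proposition}\label{prop_lift}
The map $\Sigma(\Lambda)\to\Sigma(\Lambda/\epsilon)$ is onto for every small
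extension.
\end{proposition}

\begin{proof}
Let $M$ be one of $A$, $B$, $K$. By flatness $\epsilon M_\Lambda\cong M_\kappa$,
so the kernel of $G(M_\Lambda)\to G(M_{\Lambda/\epsilon})$ is the additive group
$\fg(M_\kappa)$. We write its elements as $1+\epsilon\xi$. The group
$G(M_\Lambda)$ acts on this kernel by conjugation through the adjoint action of
$G(M_\kappa)$.

Let $(\bar y,\bar s)\in\Sigma(\Lambda/\epsilon)$, and write
$\bar s=e\,\varphi(\bar y)\,\bar g$. As $E$ and $G$ are smooth, we can choose
lifts $y\in\fm_\Lambda^{\oplus n}$, $s\in E(A_\Lambda)$ and $g\in G(B_\Lambda)$
of $\bar y$, $\bar s$ and $\bar g$. Then
\[
 s=e\,\varphi(y)\,g\,(1+\epsilon\xi)\qquad\text{for some }\xi\in\fg(K_\kappa).
\]
By \eqref{eq_generating} we can write $\xi=a+b+\sum\lambda_iw_i$ with
$a\in\fg(A_\kappa)$, $b\in\fg(B_\kappa)$ and $\lambda\in\kappa^n$. Since
$\epsilon y_i=0$ for all $i$, Taylor's formula reads
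\[
 \varphi(y+\epsilon\lambda)=\varphi(y)\,
 \bigl(1+\epsilon\textstyle\sum\lambda_iw_i\bigr).
\]
Since $e$ and $s_0$ agree over $K_\kappa$, the element $g$ reduces to $1$ in
$G(K_\kappa)$, so it commutes with $1+\epsilon\sum\lambda_iw_i$. We obtain
\[
 s\,(1-\epsilon a)=e\,\varphi(y+\epsilon\lambda)\;g\,(1+\epsilon b).
\]
Thus $\bigl(y+\epsilon\lambda,\ s(1-\epsilon a)\bigr)$ belongs to
$\Sigma(\Lambda)$ and lifts $(\bar y,\bar s)$.
\end{proof}

\section{Proof of the main result}\label{section_result}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The group scheme $\Aut_G(E')$ is \'etale locally isomorphic to $G$, so it
satisfies the same hypotheses. Replacing $G$ by $\Aut_G(E')$ and $E$ by
$\Isom_G(E',E)$, we may assume that $E'$ is trivial. We then have a section
$s_0\in E(C_\kappa)$. Let $c$ be a closed point of $C$; it lies on $C_\kappa$.
Every point of $C$ specializes to a closed point, so it is enough to find a
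section of $E$ in a neighborhood of $c$.

By Lemma \ref{lem_split}, there is a finite set $S$ of split points which meets
every irreducible component of $C_\kappa$ and which avoids $c$ and the finitely
many associated points of $C_\kappa$. The last condition allows us to choose
elements $t_x$ as in \S\ref{subsec_divisor}. We get $D$, $A$, $B$, $K$, with
$c\notin D$. By Hensel's lemma, the image of $s_0$ in $E(B_\kappa)$ lifts to some
$e\in E(B)$.

Let $\varphi:\Aff^n_K\to G_K$ be a generating morphism (Proposition
\ref{prop_phi}). We apply Proposition \ref{prop_finite} to $P=R[y_1,\dots,y_n]$
and $\gamma=e\,\varphi(y)$. Viewed over $R$, the scheme $Z=Z_\gamma$ is of finite
type, and for every $R$--algebra $\Lambda$ we have
\[
 Z(\Lambda)=\bigl\{\,(y,s)\in\Lambda^n\times E(A_\Lambda)\ \mid\
 s\in e\,\varphi(y)\,G(B_\Lambda)\,\bigr\}.
\]
It has the $\kappa$--point $p=(0,s_0)$, and $Z(\Lambda)_p=\Sigma(\Lambda)$ for
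every test ring $\Lambda$. By Proposition \ref{prop_lift} and the infinitesimal
criterion, $Z$ is smooth over $R$ at $p$. Hensel's lemma provides a point
$(y,s)\in Z(R)$, and $s$ is a section of $E$ over the neighborhood
$C\setminus D$ of $c$.
\end{proof}

\begin{remark}
The section $s$ lifts the restriction of $s_0$ to $C_\kappa\setminus S$. The
hypothesis on the fundamental group was used only through Lemma \ref{lem_sl2}.
\end{remark}

\section{Extension to reductive groups}\label{section_reductive}

For a general reductive group, unipotent elements do not suffice and we use
cocharacters as well. The map $\varphi$ is then only rational, like the
parametrizations used for patching over fields in \cite{HHK} and
\cite[\S 3]{GP}. We absorb its denominator in the divisor.

\begin{theorem}\label{thm_red}
The conclusion of Theorem \ref{thm_main} holds for every reductive $C$--group
scheme $G$.
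\end{theorem}

\begin{proof}
The first two paragraphs of section \ref{section_result} apply without change,
and we keep their notation. Choose $k\geq1$ such that
$\fg(K)=\fg(A)+t^{-k}\fg(B)$. The Lie algebra of a split reductive group is
spanned by the derivatives of its root homomorphisms and of its cocharacters.
Moreover $\prod_{x\in S}\cO_{C,x}$ maps onto the finite $R$--module $B/t^k$. So
there are homomorphisms $\theta_1,\dots,\theta_n$ from $\GG_{a,B}$ or $\GG_{m,B}$
to $G_B$, and elements $a_i\in\prod_{x\in S}\cO_{C,x}$, such that the vectors
$w_i=t^{-k}a_i\dot\theta_i$ generate the $R$--module $t^{-k}\fg(B)/\fg(B)$. Put
\[
 v_i(y_i)=\theta_i(t^{-k}a_iy_i)\qquad\text{or}\qquad
 v_i(y_i)=\theta_i(1+t^{-k}a_iy_i),
\]
according as the source of $\theta_i$ is $\GG_a$ or $\GG_m$. Then
$\varphi(y)=v_1(y_1)\cdots v_n(y_n)$ is a generating morphism on the open subset
$\Omega\subset\Aff^n_K$ where
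\[
 \wt t=t\,\prod_{i=1}^n(t^k+a_iy_i)
\]
is invertible.

Let $\wt R$ be the henselization of $R[y_1,\dots,y_n]$ at the maximal ideal
$(\fm,y)$. The relative curve $\wt C=C_{\wt R}$ has closed fiber $C_\kappa$, on
which $\wt t\in\prod_{x\in S}\cO_{\wt C,x}$ reduces to $t^{1+nk}$. Hence
\S\ref{subsec_divisor} applies to $(\wt C,S,\wt t)$ and yields $\wt R$--algebras
$\wt A$, $\wt B$, $\wt K$. There is a natural map $B\to\wt B$, and all factors of
$\wt t$ are invertible in $\wt K$. So $\gamma=e\,\varphi(y)$ is a point of
$E(\wt K)$. Proposition \ref{prop_finite}, with $\wt R$ in place of both $R$ and
$P$, gives an $\wt R$--scheme $Z=Z_\gamma$ of finite type.

Let $\Lambda$ be a test ring. The local $R$--homomorphisms $\wt R\to\Lambda$
correspond to the points $y\in\fm_\Lambda^{\oplus n}$, and for each of them we
have
\[
 \wt A\otimes_{\wt R}\Lambda=A_\Lambda,\qquad
 \wt B\otimes_{\wt R}\Lambda=B_\Lambda,\qquad
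 \wt K\otimes_{\wt R}\Lambda=K_\Lambda .
\]
Indeed, both sides of the first equality are the ring of the open subscheme
$C_\Lambda\setminus S$. Both sides of the second are
$\prod_{x\in S}\cO^h_{C_\Lambda,x}$, because henselization commutes with finite
base change \cite[18.6.8]{EGA4}. The third follows since $\wt t-t^{1+nk}$ is
nilpotent in $B_\Lambda$. Consequently $s_0$ defines a point $p\in Z(\kappa)$
and, viewing $Z$ as an $R$--scheme, we have again
$Z(\Lambda)_p=\Sigma(\Lambda)$.

The ring $\wt R$ is the direct limit of the pointed \'etale neighborhoods of
$(\fm,y)$ with residue field $\kappa$. So $Z$ comes by base change from a scheme
$Z_1$ of finite type over one of them, and $Z_1$ is of finite type over $R$. By
the universal property of henselization, $Z(\Lambda)_p=Z_1(\Lambda)_p$ when
$\Lambda$ is a test ring or $R$ itself. Proposition \ref{prop_lift} shows that
$Z_1$ is smooth over $R$ at $p$, so that $Z(R)_p$ is nonempty. A point of this
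set consists of a local $R$--homomorphism $\wt R\to R$ and of a section of $E$
over $\Spec(\wt A\otimes_{\wt R}R)$. The latter is an open subscheme of $C$ with
closed fiber $C_\kappa\setminus S$, so it contains $c$.
\end{proof}

\begin{remark}
The divisor has to depend on the torsor already for $G=\GG_m$. If $C$ is an
elliptic curve over $\kappa[[\pi]]$, the kernel of $\Pic(C)\to\Pic(C_\kappa)$ is
uncountable, whereas for a fixed $D$ the kernel of
$\Pic(C)\to\Pic(C\setminus D)$ is finitely generated.
\end{remark}

\begin{thebibliography}{EGA4}

\bibitem[BF]{BF} P.~Belkale, N.~Fakhruddin, \emph{Triviality properties of
principal bundles on singular curves}, Algebr. Geom. \textbf{6} (2019), 234--259.

\bibitem[BS]{BS} M.~Bruneaux, F.~Scavia, \emph{Comb smoothing and local
triviality of homogeneous spaces over a relative curve}, preprint (2026),
arXiv:2607.02014.

\bibitem[DS]{DS} V.~G.~Drinfeld, C.~Simpson, \emph{$B$-structures on $G$-bundles
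and local triviality}, Math. Res. Lett. \textbf{2} (1995), 823--829.

\bibitem[EGA3]{EGA3} A.~Grothendieck, J.~Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES
\textbf{11} (1961).

\bibitem[EGA4]{EGA4} A.~Grothendieck, J.~Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES
\textbf{32} (1967).

\bibitem[GP]{GP} P.~Gille, R.~Parimala, \emph{A local-global principle for
twisted flag varieties}, arXiv:2301.07572.

\bibitem[GPS]{GPS} P.~Gille, R.~Parimala, V.~Suresh, \emph{Local triviality for
$G$-torsors}, Math. Ann. \textbf{380} (2021), 539--567; arXiv:1901.04722.

\bibitem[He]{He} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles},
Math. Ann. \textbf{347} (2010), 499--528; arXiv:0711.4450.

\bibitem[HHK]{HHK} D.~Harbater, J.~Hartmann, D.~Krashen, \emph{Applications of
patching to quadratic forms and central simple algebras}, Invent. Math.
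\textbf{178} (2009), 231--263.

\bibitem[P]{P} B.~Poonen, \emph{Points having the same residue field as their
image under a morphism}, J. Algebra \textbf{243} (2001), 224--227.

\bibitem[PR]{PR} G.~Pappas, M.~Rapoport, \emph{Twisted loop groups and their
affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes},
Lecture Notes in Math. \textbf{151--153}, Springer, 1970.

\bibitem[St]{St} \emph{The Stacks project},
\texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
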